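\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\gb}{\bar g}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Pairing in the thermodynamics of cold QCD at large isospin density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the pairing contribution to the pressure of cold isospin-dense QCD
through relative order $\alpha_s$, in terms of the physical quasiparticle gap.
We also determine the one-loop running of the chromomagnetic coupling below
the Debye mass, where the gluonic coefficient $11$ is replaced by $0.104$.
This corrects the accepted prefactor of the gap and gives its $g\ln g$
correction. At fixed gap and at densities reached on the lattice, the pairing
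pressure is about $30\%$ smaller than at the previous order.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Matter with unequal numbers of up and down quarks occurs in neutron stars and
in collisions of heavy nuclei. Its idealized form is QCD at nonzero isospin
chemical potential $\mu_I$ and zero baryon chemical potential \cite{SonSteph}.
In this system, weak-coupling calculations for cold and dense matter can be
tested against lattice simulations \cite{Detmold,Abbott}. Its pressure also
bounds that of baryonic matter from above \cite{Cohen}.

Graf, Schaffner-Bielich and Fraga \cite{Graf} computed the equation of state
to $\Ord(\alpha_s)$, leaving out Cooper pairing. For massless quarks the
unpaired pressure is known at $\Ord(\alpha_s^2)$ \cite{FM} and now at four
loops \cite{FourLoop}, including the term that distinguishes isospin from
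baryon density \cite{PQ}. Pairing is much less well controlled. Fujimoto
\cite{Fuji1} showed that it matters at lattice densities. Building on the
theory of color superconductivity \cite{Son,SW,BLR,WR}, he obtained the
condensation energy to relative order $g$ and the logarithm of the gap
$\Delta$ to order $g^0$; see also Ref.~\cite{Fuji2}. Gap-dependent terms of
order $g^2$ have been computed in a framework that takes the gap as an
external parameter \cite{Braun}.

Even the order $g^0$ contains an open problem. Beane, Bedaque and Savage
\cite{BBS} showed that any running of the coupling below the Debye mass
changes the prefactor of the gap. They noted that this running had not been
computed, and used the pure-glue coefficient as an estimate. The standard
prefactor assumes that the coupling does not run there. For the pairing
pressure of isospin matter, the two choices differ by a factor of $20$.

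In this paper we compute the missing coefficient and obtain $\ln\Delta$
through order $g\ln g$. We then derive the pairing pressure through relative
order $g^2$, including the frequency dependence of the gap and its feedback on
the gluons. Section II describes the setup and the published results that we
use. Section III states and derives our results, and Section IV summarizes
them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Physical scenario and setup}

We take three colors, zero temperature, and massless $u$ and $d$ quarks with
$\mu_u=-\mu_d=\mu=\mu_I/2$. The $u$ and $\bar d$ quarks fill Fermi spheres and
form color-singlet pairs. There is no Meissner effect, and confinement sets in
only at a scale exponentially smaller than the gap \cite{SonSteph}. By
$\Delta$ we mean the threshold energy of a quark quasiparticle, so that
$2\Delta$ is the pair-breaking threshold. The pressure is $p=p_N+\delta p$,
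where $p_N$ is that of unpaired matter.

With $g=g(2\mu)$ the $\overline{\rm MS}$ coupling, we define
\begin{equation}
 \gb^2=\frac{g^2}{9\pi^2}=\frac{4\alpha_s}{9\pi},\qquad
 m_D=\frac{g\mu}{\pi},\qquad M=\frac{4m_D}{\pi},\qquad
 \gamma=\frac{\pi m_D^2}{4}.
\end{equation}
In this notation the results of Ref.~\cite{Fuji1} are
\begin{equation}
 \delta p=\frac{3\mu^2\Delta^2}{2\pi^2}\Big(1+\frac g6\Big),\qquad
 \Delta=\Delta_0\equiv\frac{512\pi^4\mu}{g^5}
 \exp\Big(-\frac{3\pi^2}{2g}-\frac{\pi^2+4}{16}\Big).
 \label{old}
\end{equation}
All orders below refer to the logarithmic counting used in that work and in
Refs.~\cite{Son,SW,BLR,WR}: one expands in $g$, counts $\ln(\mu/\Delta)$ as
$1/g$, and drops power corrections. We discuss its range of validity at the
end of Section III.

Pairing is driven by magnetic gluons with Euclidean frequency $\nu\ll q$ and
propagator $1/(q^2+\gamma|\nu|/q)$. Landau damping cuts off their exchange at
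\begin{equation}
 q_\nu=(\gamma\nu)^{1/3}=m_De^{-x/3},\qquad x=\ln(M/\nu).
\end{equation}
We allow for $n$ further flavors with zero chemical potential and masses well
below $q_\Delta$. A physical strange quark corresponds to $n=1$.

We use three published results.

(i) Loops made of Landau-damped gluons give only power-suppressed vertex
corrections, crossed exchanges and gluon self-interactions \cite{BLR,SS}. The
low-energy quarks therefore obey Eliashberg equations with one-gluon kernels.

(ii) The one-loop on-shell quark self-energy gives the Fermi momentum and the
inverse group velocity $Z$ at energy $\nu\ll m_D$ [Eqs.~(6) and (40) of
Ref.~\cite{GR}]:
\begin{equation}
 k_F=\mu\big(1-\tfrac32\gb^2\big),\qquad Z=1+\gb^2\big(x+\tfrac32\big).
 \label{GR}
\end{equation}

(iii) One-gluon exchange in the spin-zero singlet channel gives the pairing
kernel \cite{SW,Fuji1}
\begin{equation}
 \lambda=3\gb^2\int_0^{2\mu}\!q\,dq
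 \left[\frac{1-q^2/4\mu^2}{q^2+m_D^2}+\frac{1+q^2/4\mu^2}{q^2+\gamma\nu/q}\right]
 =\gb^2(x+x_0),\qquad x_0=6\ln\frac{2\pi}{g}.
 \label{kernel0}
\end{equation}

Statement (i) leaves out two kinds of loops. Those with momenta of order $m_D$
or larger are local. They renormalize $k_F$, the velocity, the coupling and
the contact interactions at relative order $g^2$, up to powers of $\ln g$. We
normalize the quark field so that its static inverse propagator is $k-k_F$.
Gauge invariance then fixes the static magnetic vertex, and the exchange is
$g_M^2(q)/q^2$, where $1/g_M^2(q)$ multiplies the magnetic term of the
effective action.

The other loops contain gluons with $|\omega|\sim k\ll m_D$. Their propagators
are of order $1/m_D^2$, so each loop costs a factor $g^2k^2/m_D^2$. This is
negligible in the quark self-energy and vertices. In the gluon self-energy it
gives a term of order $g^2k^2$. This must be kept for static magnetic gluons,
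whose self-energy has no term of order $m_D^2$. It makes $g_M$ run below the
Debye mass. The mechanism is analogous to the one behind the $q^2\ln q$ spin
susceptibility of a Fermi liquid \cite{BKV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}

For $q_\Delta\lesssim q\ll m_D$ the magnetic coupling is
\begin{gather}
 \frac1{g_M^2(q)}=\frac1{g^2}-\frac{b_0}{8\pi^2}\ln\frac{2\mu}{m_D}
 -\frac{b}{8\pi^2}\ln\frac{m_D}{q}+\Ord(1),\label{run}\\
 b_0=11-\tfrac23n,\qquad b=b_g-\tfrac23n,\qquad b_g=0.104 .\nonumber
\end{gather}
The gap is given by
\begin{equation}
 \ln\frac{\Delta}{\Delta_0}=\frac{3(\pi^2-4)}{128}\,b
 +\kappa\,g\ln\frac1g+\Ord(g),\qquad
 \kappa=\frac12+\frac{3b_0}{32}-\frac{3b}{16}.
 \label{gap}
\end{equation}
The pairing pressure is
\begin{gather}
 \delta p=\frac{3\mu^2\Delta^2}{2\pi^2}
 \left[1+\frac{4\alpha_s}{9\pi}\Big(\ln\frac{m_D}{\Delta}-C\Big)+\dots\right],
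 \label{pressure}\\
 C=\frac{\pi^2}{3}+2J-\ln\frac8\pi-\frac{3\pi^2}{64}\,b,\qquad J=1.019 ,
 \nonumber
\end{gather}
where the dots stand for terms of order $g^3$ times powers of $\ln g$. The
constants $b_g$ and $J$ are the integrals \eqref{bg} and \eqref{J} below.
Table~\ref{tab} lists the resulting numbers. We now derive the three formulas
in turn.

\begin{table}[h]
\begin{tabular}{c|cccc}
 $n$ & $b$ & $e^{3(\pi^2-4)b/128}$ & $\kappa$ & $C$\\ \hline
 0 & $0.104$ & $1.014$ & $1.51$ & $4.35$\\
 1 & $-0.563$ & $0.925$ & $1.57$ & $4.65$
\end{tabular}
\caption{Coefficients for two flavors ($n=0$) and for $2+1$ flavors ($n=1$).}
\label{tab}
\end{table}

\medskip\noindent\emph{The magnetic coupling.}
Pauli blocking cuts off the static $u$ and $d$ loops at $2\mu$, so they give
no logarithm in Eq.~\eqref{run}. Each empty flavor gives its vacuum
coefficient $-2/3$. The gluonic logarithms come from loop momenta much larger
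than $q$, and can be read off from the effective action in a constant
chromomagnetic field. Such a field solves the hard-dense-loop (HDL) equations
of motion, so its one-loop determinant is gauge independent.

Take the field along a Cartan generator and along the third spatial axis. A
charged gluon has kinetic momentum $\Pi_i$ with
$[\Pi_i,\Pi_j]=f_{ij}=iB\epsilon_{ij3}$, where $B$ includes its charge.
Linearizing the HDL kinetic equations \cite{HDL} in temporal gauge, whose
ghosts decouple, gives the fluctuation operator
\begin{equation}
 \cK_{ij}=\omega^2\delta_{ij}+\cD_{ij}-\Pi_i\Pi_j+H_{ij},\qquad
 \cD=\Pi^2+2f,\qquad
 H_{ij}=m_D^2\Big\langle\frac{\omega^2v_iv_j}{\omega^2+(\bm v\cdot\bm\Pi)^2}\Big\rangle .
\end{equation}
The average is over unit vectors $\bm v$. Write the $B^2$ term of
$\Tr\ln\cK$, per unit four-volume, as $B^2\int d\omega\,d^3k\,I/(2\pi)^4$. The
squared charges of the three complex gluon fields sum to $3/2$, so
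\begin{equation}
 \delta\Big(\frac1{g_M^2}\Big)=3\int\frac{d\omega\,d^3k}{(2\pi)^4}\,I .
 \label{defI}
\end{equation}

We represent operators by their Weyl symbols, which multiply according to
$X\exp(\frac12f_{ij}\overleftarrow\partial_i\overrightarrow\partial_j)Y$. The
trace of a product of two operators is the momentum integral of the ordinary
product of their symbols. For each $\bm v$, $H$ is a function of the single
operator $\bm v\cdot\bm\Pi$. Its symbol is therefore exactly the zero-field
self-energy $tP_T+lP_L$, where $P_{T,L}$ are the usual projectors and
\begin{equation}
 l=m_D^2\frac{1-A}{z^2},\qquad t=\frac{m_D^2A-l}{2},\qquad
 A=\frac{\arctan z}{z},\qquad z=\frac{k}{|\omega|}.
\end{equation}
In this part a prime denotes $\partial/\partial s$, with $s=k^2$. The symbol
of $H$ is a Hessian in $\bm k$, which implies $l=t+2st'$.

Let $T=\omega^2+s+t$ and $L=\omega^2+l$, and split $\cK=\cK_0+\delta\cK$ with
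\begin{equation}
 \cK_0=T(\cD)+\Pi\,[2t'(\Pi^2)-1]\,\Pi^{\sf T},\qquad
 \delta\cK=H-t(\cD)-2\,\Pi\,t'(\Pi^2)\,\Pi^{\sf T}.
\end{equation}
Because $\cD_{ij}\Pi_j=\Pi_i\Pi^2$, the operator $\cK_0$ equals $L(\cD)$ on
covariant gradients and $T(\cD)$ on their orthogonal complement. Hence
\begin{gather}
 \cK_0^{-1}=T^{-1}(\cD)+\Pi\,U(\Pi^2)\,\Pi^{\sf T},\qquad U=(1/L-1/T)/s,\\
 \Tr\ln\cK_0=\Tr\ln T(\cD)-\Tr\ln T(\Pi^2)+\Tr\ln L(\Pi^2).
\end{gather}

The heat kernel $e^{-\tau\Pi^2}$ has the symbol
$\exp[-\tau k_3^2-k_\perp^2\tanh(B\tau)/B]/\cosh(B\tau)$. To second order, a
function $X(\Pi^2)$ thus has the symbol $X-B^2R[X]$, with
$R[X]=X''/2+k_\perp^2X'''/3$. The $B^2$ terms of $\Tr X(\Pi^2)$ and
$\Tr X(\cD)$ have integrands $-X''/6$ and $7X''/2$. The contribution of $\cK_0$
to $I$ is then
\begin{equation}
 I_0=\tfrac{11}{3}(\ln T)''-\tfrac16(\ln L)'' .
\end{equation}

By the product rule, the symbol of $X(\cD)+\Pi\,Y(\Pi^2)\,\Pi^{\sf T}$ has the
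first- and second-order terms
\begin{gather}
 (2X'+\tfrac12Y)f+sY'(fP_L+P_Lf),\label{sym1}\\
 -B^2R[X]-B^2sR[Y]P_L+(2X''+\tfrac12Y')f^2+sY''fP_Lf .\label{sym2}
\end{gather}
In particular, the first-order term of $\delta\cK$ is
$-3t'P_TfP_T-l'(P_TfP_L+P_LfP_T)$. Angular averaging replaces $k_\perp^2$ by
$2s/3$, and both $\tr(P_TfP_Tf)$ and $\tr(P_TfP_Lf)$ by $2B^2/3$.

The trace $\Tr\cK_0^{-1}\delta\cK$ gives a term $I_1$ from Eq.~\eqref{sym2}
and a term $I_2$ from the product of the first-order symbols. The trace
$-\frac12\Tr(\cK_0^{-1}\delta\cK)^2$ gives $I_3$:
\begin{align}
 I_1&=-\frac{3t''+\frac89st'''}{T}-\frac{\frac23t''+\frac16l''-\frac29sl'''}{L},\\
 I_2&=-2t'\Big[2\Big(\frac1T\Big)'+\frac U2\Big]
      -\frac43l'\Big[\Big(\frac1T\Big)'+\Big(\frac1L\Big)'-\frac U2\Big],\\
 I_3&=-\frac{3t'^2}{T^2}-\frac{2l'^2}{3TL}.
\end{align}
The terms $t'/L$ and $t''/L$ are singular as $\omega\to0$, but they combine
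into the regular term $-l'/(3sL)$, as gauge invariance requires. Integrating
by parts with $\int d^3k\,X'=-\int d^3k\,X/(2s)$, we obtain
\begin{equation}
 I=\frac{11}{3}(\ln T)''-\frac16(\ln L)''
 +\frac{3t'/s+\frac{23}{3}t''+\frac{16}{9}st'''}{T}
 +\frac{l'/s+\frac76l''+\frac29sl'''}{L}
 -\frac{3t'^2}{T^2}-\frac{2l'^2}{3TL}.
 \label{I}
\end{equation}

For $|\omega|\gg m_D$ we have $I=-\frac{11}{3}(\omega^2+k^2)^{-2}$, and
Eq.~\eqref{defI} becomes $-(11/8\pi^2)\int d\ln\omega$. This is the vacuum
running, and it gives $b_0$.

Now let $|\omega|\ll m_D$. For $k\gg|\omega|$, including the Landau-damped
region, every term of Eq.~\eqref{I} is $\Ord(k^{-4})$. The $k$ integral is
thus dominated by $k\sim|\omega|$, where $T=t$ and $L=l$. The Debye mass drops
out and Eq.~\eqref{defI} is again logarithmic, with $11$ replaced by
$b_g=-(12/\pi)\int dz\,s^2I/z^2$. Define
\begin{equation}
 a=-z\partial_z\ln t=1-\frac lt,\qquad
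 c=-z\partial_z\ln l=3-\frac{z^2}{(1+z^2)(1-A)} .
\end{equation}
Both are bounded and vanish as $z^2$ at small $z$. Under $\int dz/z^2$ we may
therefore replace $z\partial_zX$ by $X$, which gives
\begin{equation}
 \frac{st'}{t}=-\frac a2,\quad s^2(\ln t)''\to\frac a4,\quad
 \frac{s^2t''}{t}\to\frac{a+a^2}{4},\quad
 \frac{s^3t'''}{t}\to-\frac{6a+9a^2+2a^3}{16},
\end{equation}
and the same with $(t,a)$ replaced by $(l,c)$. The result is
\begin{equation}
 b_g=-\frac{12}{\pi}\int_0^\infty\frac{dz}{z^2}
 \left[\frac{2a}{3}+\frac{a^2}{6}-\frac{2a^3}{9}-\frac c3+\frac{ac^2}{6}-\frac{c^3}{36}\right].
 \label{bg}
\end{equation}
With $z=\tan\chi$ the integrand is the bracket divided by $\sin^2\chi$. It is
smooth and can be integrated by hand. Its values at
$\chi=0,\pi/16,\dots,\pi/2$ are
\[
 -0.13333,\ -0.13135,\ -0.12446,\ -0.10974,\ -0.08185,\ -0.03244,\
 0.05056,\ 0.18370,\ 0.38889 .
\]
Simpson's rule gives $b_g=0.1019$ with four intervals and $0.1038$ with eight,
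which extrapolates to $0.1039$.

An external momentum $q$ ends the logarithm at $|\omega|\sim q$. The region
$|\omega|\ll k\sim q$ adds no further logarithm. Indeed, in Coulomb gauge each
propagator there is at most of order $k/(m_D^2|\omega|)$, while each HDL vertex
with the static field carries a factor $\omega$. The gap does not affect the
running, since $q_\Delta\gg\Delta$. Finally, the logarithm in Eq.~\eqref{GR}
corrects the HDL theory, and hence $b_g$, by
$\Ord(g^2\ln(m_D/q))=\Ord(g)$. This belongs to the $\Ord(1)$ term and
completes the derivation of Eq.~\eqref{run}.

\medskip\noindent\emph{The gap.}
From here on a prime denotes $d/dx$. The slopes $\lambda'$ and $Z'$ both come
from magnetic exchange at $q\sim q_\nu$ and equal $g_M^2(q_\nu)/9\pi^2$.
Equations \eqref{GR}, \eqref{kernel0} and \eqref{run} then give
\begin{align}
 \lambda&=\gb_D^2\big(x+x_0+\tfrac12\sigma\gb^2x^2\big)+\Ord(g^3),\\
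 Z&=1+\gb^2\big(x+\tfrac32\big)+\tfrac12\sigma\gb^4x^2+\Ord(g^3\ln g),\label{Z}
\end{align}
where
\begin{equation}
 \sigma=\frac{3b}{8},\qquad
 \frac1{\gb_D}=\frac{3\pi}{g}\Big(1-\frac{b_0g^2}{16\pi^2}\ln\frac{2\pi}{g}\Big).
 \label{gD}
\end{equation}

Following Ref.~\cite{Son}, we evaluate the kernel of the gap equation at the
larger of its two frequencies. The anomalous self-energy $\phi$ then obeys
\begin{equation}
 \phi(x)=\int^{x_*}\!dy\;\lambda(\min(x,y))\,\frac{\phi(y)}{Z(y)},\qquad
 x_*=\ln\frac{2M}{\Delta}.
 \label{gapeq}
\end{equation}
The endpoint follows from
$\int_0^Wd\omega/\sqrt{\omega^2+\Delta^2}\simeq\ln(2W/\Delta)$. The omitted
part of the kernel, $-\frac12\gb^2\ln(1-e^{-2|x-y|})$, has short range and
total weight $\pi^2\gb^2/12$. The Eliashberg frequency renormalization differs
from $Z$ by the constant $\gb^2$. Both are relative corrections of order $g^2$
without a logarithm, and shift $x_*\sim1/g$ by $\Ord(g)$.

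Let $u(x)=\phi(x)/\int_x^{x_*}dy\,\phi/Z$. Differentiating Eq.~\eqref{gapeq}
gives
\begin{equation}
 u'=\lambda'+u^2/Z,\qquad u(x_*)=\infty .
\end{equation}
While $|x|$ is of order $\ln(1/g)$, ordinary perturbation theory applies, and
$u=\lambda$ up to $g^4$ times powers of $\ln g$. We may therefore set
$u(0)=\gb_D^2x_0$. The details of this frequency range affect $x_*$ only at
order $g^2$ times logarithms.

Put $u=\gb_D\tan\vartheta$, so that $\vartheta$ runs from
$\vartheta_0\simeq\gb_Dx_0$ to $\pi/2$. Using
$\gb x=\vartheta-\vartheta_0+\Ord(g)$ in the correction terms, we find
\begin{equation}
 \gb_D\frac{dx}{d\vartheta}
 =1+\gb\,(\vartheta-\vartheta_0)(\sin^2\vartheta-\sigma\cos^2\vartheta)+\Ord(g^2).
\end{equation}
Integration gives
\begin{equation}
 x_*=\frac{\pi}{2\gb_D}-x_0+\frac{\pi^2+4}{16}-\sigma\,\frac{\pi^2-4}{16}
 -\frac\pi4(1-\sigma)\,\gb x_0+\Ord(g).
\end{equation}
With Eq.~\eqref{gD} and $2Me^{x_0}=512\pi^4\mu/g^5$, this is Eq.~\eqref{gap}.

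For $b=0$ the prefactor is that of Eq.~\eqref{old}. In the diquark channel
$\lambda$ is half as large, and the factor due to the running becomes
$\exp[3(\pi^2-4)b/64]$. Setting $b=11$ there reproduces the factor
$\exp[\frac{33}{16}(\frac{\pi^2}{4}-1)]$ of Ref.~\cite{BBS}. Our value of
$b_g$ shows that screening removes almost all of this enhancement.

\medskip\noindent\emph{The pairing pressure.}
After integration over $k-k_F$, the normal and anomalous quark propagators are
proportional to $\cos\theta$ and $\sin\theta$, where
$\tan\theta(\omega)=\Delta(\omega)/\omega$. We use the Eliashberg free energy
\cite{BS} as a functional of this angle \cite{YA}, and keep the feedback on the
boson determinant as in Ref.~\cite{HC}. This feedback does not change the
prefactor of the gap \cite{Rischke}, but it contributes at the order we need.

For $q\gg\Delta,|\nu|$ the two quark energies in the polarization loop are
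integrated independently. The magnetic self-energy becomes $\gamma Q(\nu)/q$,
with
\begin{equation}
 Q(\nu)=\frac12\int_{-\infty}^\infty d\omega\,
 \big\{1-\cos[\theta(\omega+\nu)-\theta(\omega)]\big\}.
\end{equation}
Unpaired matter has $Q=|\nu|$. The difference of the angles appears because
the pairs are color neutral, so that $Q(0)=0$. The transverse gluons
contribute to the thermodynamic potential
\begin{equation}
 8\int\frac{d\nu\,d^3q}{(2\pi)^4}\ln\Big(1+\frac{\gamma Q}{q^3}\Big)
 =\frac{3\mu^2}{\pi^2}\,\gb^2\int_0^\infty d\nu\;Q
 \Big(\ln\frac{q_{\max}^3}{\gamma Q}+1\Big).
 \label{det}
\end{equation}
The dependence on the cutoff $q_{\max}$ is linear in $Q$ and is fixed by
matching to $Z$ and $\lambda$.

Choose a scale $W$ with $\Delta\ll W\ll m_D$, for instance $W=\Delta/g^2$, and
let $\ell=\ln(2W/\Delta)$. For $\nu>W$, Eq.~\eqref{det} can be linearized in
$Q-\nu$. For $\nu<W$ we split its logarithm at $Q=W$. The potential relative
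to unpaired matter, in units of $3k_F^2/\pi^2$, then has two parts. One is an
ordinary Eliashberg functional whose kernels are frozen below $\nu=W$. The
other is
\begin{equation}
 F=\gb^2\int_0^Wd\nu\Big[Q\Big(\ln\frac WQ+1\Big)-\nu\Big(\ln\frac W\nu+1\Big)\Big].
\end{equation}

Up to terms of relative order $\Delta^2/W^2$ times logarithms, the first part
is BCS theory with the density of states multiplied by $Z(W)$ \cite{BS}. Its
minimum is $-Z(W)\Delta^2/2$. The part $F$ contains no logarithm of order
$1/g$, so first-order perturbation theory in $F$ suffices. In that correction
we may set $Z=1$ and use a contact pairing interaction, with an error of order
$g^3$ times logarithms.

Let $\varphi$ be the auxiliary field of the contact interaction. The
functional is then
$\int d\omega\,(|\omega|-\omega\cos\theta-\varphi\sin\theta)+F$ plus a
constant times $\varphi^2$. Minimizing over $\theta$ gives, to first order,
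\begin{equation}
 V(\varphi)=\varphi^2\Big(\ln\frac{\varphi}{\varphi_0}-\frac12\Big)+F(\varphi),
\end{equation}
where $\varphi_0$ is the gap without $F$, and $F$ is evaluated at
$\tan\theta=\varphi/\omega$. At the minimum,
$V=-\varphi^2/2+F-\frac12\varphi\,\partial_\varphi F$. Since $F$ is
homogeneous of degree two in $\varphi$ and $W$,
\begin{equation}
 F-\tfrac12\varphi\,\partial_\varphi F=\tfrac12W\partial_WF
 =\frac{\gb^2}{2}\int_0^Wd\nu\,(Q-\nu).
\end{equation}
The endpoint term is quadratic in $Q(W)-W$ and has been dropped.

It remains to express $\varphi$ through the physical gap. The stationarity
condition for $\theta$ gives
\begin{equation}
 \Delta(\omega)=\varphi-\frac{\gb^2\varphi}{2\omega}\int_{-W}^{W}d\nu\,
 \frac{\nu\,\ln(W/Q)}{\sqrt{(\omega+\nu)^2+\varphi^2}} .
\end{equation}
This is analytic for $|{\rm Im}\,\omega|<\varphi$. The threshold is the
solution of $\Delta=\Delta(i\Delta)$, so
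\begin{equation}
 \Delta=\varphi+\gb^2\int_0^Wd\nu\,h(\nu)\ln\frac WQ,\qquad
 h(\nu)={\rm Im}\sqrt{\frac{\nu}{\nu-2i\Delta}} .
\end{equation}
The minimum of the potential is therefore
\begin{equation}
 V=-\frac{Z(W)\Delta^2}{2}+\gb^2\left[\Delta\int_0^Wd\nu\,h\ln\frac W\nu
 +J\Delta^2+\frac12\int_0^Wd\nu\,(Q-\nu)\right],
 \label{V}
\end{equation}
where $J=\Delta^{-1}\int_0^\infty d\nu\,h\ln(\nu/Q)$.

For a constant gap, the Fourier transforms of $\sin\theta$ and $\cos\theta$
have moduli $2\Delta K_0(\Delta|\tau|)$ and $2\Delta K_1(\Delta|\tau|)$.
Parseval's theorem, followed by an expansion in $\nu$, gives
\begin{equation}
 Q=\frac{2\Delta^2}{\pi}\int_0^\infty\! d\tau\,(1-\cos\nu\tau)
 \big[K_0^2(\Delta\tau)+K_1^2(\Delta\tau)\big]
 =\frac{\pi\nu w}{4}\,{}_2F_1\big(\tfrac12,\tfrac32;2;-w^2\big),
\end{equation}
with $w=\nu/2\Delta$. The Mellin transforms
$\hat X=\int_0^\infty d\nu\,\nu^{-\epsilon}X$, continued in $\epsilon$, are
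\begin{equation}
 \hat h=-\frac{(2\Delta)^{1-\epsilon}}{\sqrt\pi}\cos\frac{\pi\epsilon}{2}\,
 \Gamma(\tfrac32-\epsilon)\Gamma(\epsilon-1),\qquad
 \hat Q=\frac{\Delta^2}{(2\Delta)^{\epsilon}}\,
 \frac{\Gamma(\frac{3-\epsilon}{2})\Gamma(\frac\epsilon2-1)\Gamma(\frac\epsilon2)}
 {\Gamma(\frac{1+\epsilon}{2})}.
\end{equation}
For $W\gg\Delta$, the two integrals in Eq.~\eqref{V} are the residues at
$\epsilon=0$ of $W^\epsilon\hat h/\epsilon^2$ and $W^\epsilon\hat Q/\epsilon$:
\begin{align}
 \int_0^Wd\nu\,h\ln\frac W\nu&=\Delta\Big(\frac{\ell^2}{2}-\ell-1+\frac{5\pi^2}{24}\Big),\\
 \int_0^Wd\nu\,(Q-\nu)&=-\Delta^2\Big(\ell^2-\ell-\frac12+\frac{\pi^2}{12}\Big).
\end{align}

In terms of the complete elliptic integrals of modulus $r=w/\sqrt{1+w^2}$, the
remaining constant is
\begin{equation}
 J=\int_0^\infty dw\,\sqrt{2r(1-r)}\;
 \ln\frac{r}{{\bf E}(r)-(1-r^2){\bf K}(r)} .
 \label{J}
\end{equation}
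At $w=4^{-5},4^{-4},\dots,4^3$, the integrand multiplied by $w$ equals
\[
 0.0003,\ 0.0020,\ 0.0121,\ 0.0645,\ 0.2501,\ 0.3298,\ 0.0697,\ 0.0071,\ 0.0006 .
\]
The trapezoidal rule in $\ln w$ converges exponentially. It gives $1.021$ on
this grid and $J=1.019$ with half the step.

Inserting these integrals in Eq.~\eqref{V}, we find
\begin{equation}
 \delta p=-\frac{3k_F^2}{\pi^2}V=\frac{3k_F^2\Delta^2}{2\pi^2}
 \Big[Z(W)+\gb^2\Big(\ell+\frac32-\frac{\pi^2}{3}-2J\Big)\Big].
\end{equation}
The $\ell^2$ terms have cancelled, and the remaining $\ell$ cancels the $W$
dependence of $Z(W)$. This independence of $W$ is a check on the calculation.
The two constants $3/2$ cancel against $k_F^2=\mu^2(1-3\gb^2)$. At
$x\simeq\pi/2\gb$ the running term in Eq.~\eqref{Z} equals
$3\pi^2b\,\gb^2/64$. This gives Eq.~\eqref{pressure}. Keeping only
$\ln(m_D/\Delta)\simeq3\pi^2/2g$ in it reproduces the factor $1+g/6$ of
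Eq.~\eqref{old}.

\medskip\noindent\emph{Equation of state.}
The isospin density is $\rho_I=\partial p/\partial\mu_I$ and the energy
density is $\varepsilon=\mu_I\rho_I-p$. Using
$dg/d\ln\mu=-\beta_0g^3/16\pi^2$ with $\beta_0=b_0-4/3$, their pairing parts
are
\begin{gather}
 \delta\rho_I=(4+\eta)\frac{\delta p}{\mu_I},\qquad
 \delta\varepsilon=(3+\eta)\,\delta p,\\
 \eta=-\frac{\beta_0g}{8\pi^2}\Big[\frac{3\pi^2}{2}-5g+\kappa g^2\ln\frac1g+\Ord(g^2)\Big].
\end{gather}

As an illustration, take $n=1$, $\mu_I=3$ GeV and $\alpha_s=0.25$, so that
$m_D=0.85$ GeV. As $\Delta$ varies from $100$ to $300$ MeV, the bracket in
Eq.~\eqref{pressure} goes from $0.91$ to $0.87$, whereas $1+g/6=1.30$. The
correction to the BCS formula thus changes sign, and $\delta p$ at fixed gap
falls by about $30\%$. This is the direction indicated by the lattice data
\cite{Abbott}, relative to which the earlier pairing term appears too large
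\cite{Fuji2}. We have not fitted those data. At such densities the omitted
orders, and power corrections of order $\gb^2(\Delta/m_D)^{2/3}$, need not be
negligible.

Our results have two limitations. First, we have not computed the $\Ord(g)$
term of Eq.~\eqref{gap}. It requires the constant in Eq.~\eqref{run} and the
next correction to $b_g$. Without it the absolute gap is not reliably
predicted at lattice densities, which is why Eq.~\eqref{pressure} is written
in terms of $\Delta$.

Second, the logarithmic counting may fail at extremely small $g$, for
Eq.~\eqref{old} as much as for our formulas. What follows is an estimate, not
a derivation. A colored pair that scatters three times through an angle
$\psi\sim q_\omega/\mu$ encloses flux, as in fluctuation diamagnetism
\cite{AL}. The amplitudes give $(g^2/\psi^2)^3$, and the phase space and the
squared flux give $\psi^2$ each. At $\omega\sim q$ this changes $g_M^2(q)$ by a
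relative amount of order $\alpha_s^2(\alpha_s^2\mu/q)^{2/3}$, which is of high
order in $g$ but grows as a power. It stays below the terms neglected in
Eq.~\eqref{run} if $\Delta/\mu\gtrsim\alpha_s^{19/2}$. That condition holds
for $g\gtrsim0.2$, and so up to chemical potentials far beyond the Planck
scale.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}

We have extended the weak-coupling equation of state of cold isospin matter by
computing its pairing term through relative order $\alpha_s$,
Eq.~\eqref{pressure}. The result is expressed through the physical gap and can
be added to the unpaired pressure at any loop order. A lattice measurement of
the pair-breaking threshold, together with the pressure, would test it without
a free parameter.

We have also found that the magnetic coupling keeps running below the Debye
mass, with gluonic coefficient $0.104$. This answers the question left open in
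Ref.~\cite{BBS}. The standard prefactor of the gap must be multiplied by
$1.014$ for two flavors, and by $0.925$ when a light strange quark is present.
The next term in $\ln\Delta$ is $\kappa g\ln(1/g)$, with $\kappa=1.51$ and
$1.57$ in the two cases. The term of order $g$ without a logarithm remains to
be computed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
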